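\documentclass[reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,microtype}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue, linkcolor=red}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\numberwithin{equation}{section}

\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\NN}{\mathcal N}
\newcommand{\Acal}{\mathcal A}
\newcommand{\dd}{\,\mathrm{d}}

\title[CR moment inequalities by dilation]{A short proof of the sharp CR Beckner--Onofri inequalities under holomorphic moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D10, 32V20; Secondary 32A35}
\keywords{Beckner--Onofri inequality, CR sphere, holomorphic moments, entropy, monotonicity}

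\begin{document}

\begin{abstract}
Li and Sun recently proved sharp entropy and Beckner--Onofri inequalities on the CR sphere $\mathbb S^{2N-1}$, $N\ge2$, for densities whose holomorphic moments of degrees $1,\dots,m$ vanish. We give a short, self-contained proof of their theorem, including the cases of equality and the optimality of the coefficients. We show that the deficit, after an optimization over polynomials of degree at most $m$, is nondecreasing along the dilations $f(z)\mapsto f(rz)$. Both inequalities follow from this by Jensen's inequality. The proof needs no concentration analysis, subcritical approximation or boundary regularity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The constant in a sharp exponential inequality often improves when moment conditions prevent the associated density from concentrating at one point. The model case is the circle.

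\begin{othertheorem}[Lebedev--Milin \cite{LebedevMilin1965}, Osgood--Phillips--Sarnak \cite{OPS1988}, Widom \cite{Widom1988}]\label{thm:circle}
Let $m\ge0$, and let $F(\zeta)=\sum_{k\ge1}a_k\zeta^k$ have finite Dirichlet integral on the unit disk. If the Fourier coefficients of $e^{2\Rea F}$ of orders $1,\dots,m$ vanish, then
\[
\log\left(\frac1{2\pi}\int_0^{2\pi}e^{2\Rea F(e^{i\theta})}\dd\theta\right)\le\frac1{m+1}\sum_{k\ge1}k|a_k|^2 .
\]
\end{othertheorem}

On real spheres of higher dimension, the unconstrained inequality is due to Onofri \cite{Onofri1982} and Beckner \cite{Beckner1993}. Its improvement under a barycenter condition goes back to Aubin \cite{Aubin1979} and to Chang and Yang \cite{ChangYang1987}. The sharp form was reached by Gui and Moradifam \cite{GuiMoradifam2018} in dimension two and by Gui, Li, Wei and Ye \cite{GLWY2026} in higher dimensions. Chang and Hang \cite{ChangHang2022} obtained almost sharp results for higher moments.

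On the CR sphere, the unconstrained inequality is a theorem of Branson, Fontana and Morpurgo \cite{BFM2013}; see also the holomorphic norm inequalities of Burbea \cite{Burbea1983}. Li and Sun \cite{LiSun2026} found the sharp analogue of Theorem~\ref{thm:circle} for every $m\ge1$, together with an entropy form. Chen and Lu \cite{ChenLu2026} independently proved the sharp centered inequality, which corresponds to $m=1$. Both papers construct minimizers of a subcritical problem and then classify the solutions of its Euler--Lagrange equation. The purpose of this note is to prove the theorem of Li and Sun directly.

\subsection{The sharp moment inequalities}

Throughout, $N\ge2$, $\mathbb B^N$ is the unit ball of $\mathbb C^N$, and $\sigma$ is the normalized surface measure on $\mathbb S^{2N-1}$. Integrals are taken over this sphere. We write $z\cdot\bar w=\sum_iz_i\bar w_i$ and $\langle u,v\rangle=\int u\bar v\dd\sigma$, and we put
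\[
D_k=\binom{N+k-1}{k},\qquad \lambda_k=\frac{kD_k}{N}.
\]
Let $f=\sum_{k\ge0}f_k$ be the homogeneous expansion of a holomorphic function on $\mathbb B^N$. Its energies are
\[
E_{>m}(f)=\sum_{k>m}\lambda_k\|f_k\|_2^2,\qquad E_N(f)=E_{>0}(f).
\]
A function of finite energy lies in the Hardy space $H^2$, and we identify it with its boundary values. Set
\[
Z_f=\int e^{2\Rea f}\dd\sigma,\qquad P(f)=\log Z_f-2\Rea f_0,\qquad \rho_f=Z_f^{-1}e^{2\Rea f}.
\]
In this notation, the inequality of \cite{BFM2013} reads $P(f)\le E_N(f)$.

The entropy and the logarithmic interaction of a probability density $\rho$ are
\[
\Ent(\rho)=\int\rho\log\rho\dd\sigma,\qquad
S[\rho]=-\iint\log|1-z\cdot\bar w|\,\rho(z)\rho(w)\dd\sigma(z)\dd\sigma(w).
\]
For an integer $m\ge0$, let $\mathscr H_m$ be the span of the monomials $z^\gamma$ with $1\le|\gamma|\le m$, so that $\mathscr H_0=\{0\}$. Let $\Acal_m$ be the class of probability densities $\rho$ of finite entropy such that $\int\ell\rho\dd\sigma=0$ for all $\ell\in\mathscr H_m$. We always write $q=m+1$.

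\begin{theorem}[Li--Sun {\cite[Theorem~1]{LiSun2026}}]\label{thm:main}
Let $m\ge1$.

\emph{(i).} For $\rho\in\Acal_m$ we have
\begin{equation}\label{eq:entropy}
\Ent(\rho)\ge qNS[\rho],
\end{equation}
and the two sides agree exactly when $\rho=1$.

\emph{(ii).} For holomorphic $f$ with $E_N(f)<\infty$ and $\rho_f\in\Acal_m$ we have
\begin{equation}\label{eq:function}
P(f)\le\frac1qE_{>m}(f)\le\frac1qE_N(f).
\end{equation}
Each of these two upper bounds equals $P(f)$ exactly when $f$ is constant.

\emph{(iii).} The coefficient $qN$ in \eqref{eq:entropy} cannot be increased, and the coefficient $\frac1q$ cannot be decreased in either bound of \eqref{eq:function}.
\end{theorem}

\subsection{Monotonicity along dilations}

Write $T_rf(z)=f(rz)$. These dilations smooth $f$ and join it to a constant, but they destroy the moment conditions. We restore the conditions at each radius by adding the element of $\mathscr H_m$ that minimizes $P$. This correction does not change $E_{>m}$, and the resulting deficit is monotone.

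\begin{theorem}\label{thm:monotone}
Let $m\ge0$ and let $f$ be holomorphic on $\mathbb B^N$. Then
\[
\delta_f(r)=\frac1qE_{>m}(T_rf)-\inf_{\ell\in\mathscr H_m}P(T_rf+\ell),\qquad 0\le r<1,
\]
is nondecreasing, and $\delta_f(0)=0$. If $m\ge1$ and $f_k\ne0$ for some $k>m$, then $\delta_f(r)>0$ for all $0<r<1$.
\end{theorem}

To our knowledge this monotonicity is new. It replaces the singular kernel estimates, the localized entropy bounds, the compactness argument and the Euler--Lagrange analysis of \cite{LiSun2026}. We differentiate only functions that are holomorphic across the sphere, and we minimize only over a finite-dimensional space. The cases of equality are decided by a Taylor expansion at $r=0$. Beyond basic real analysis, the only result we quote is the formula for the inner products of monomials. In particular, we do not assume the inequality of \cite{BFM2013}, which follows from the case $m=0$ of Theorem~\ref{thm:monotone}. We do not treat the further results of \cite{LiSun2026}, such as the classification of all critical points.

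Several ingredients come from earlier work. Lemma~\ref{lem:radial} below is a non-strict form of the projection estimate of Li and Sun \cite[Lemma~2.8]{LiSun2026}; the case $m=1$ is also in \cite{ChenLu2026}. Since we need no strict inequality there, their Gram matrix and adjoint computations reduce to Pythagoras' theorem and the recursion \eqref{eq:recursion}. The first step of that lemma is dual to their Gram matrix bound. It is also a finite-order version of the fact that inner functions are contractive multipliers from the Drury--Arveson space \cite[Section~6]{BEKS2017}. The expansion of $S$ and the test functions used for sharpness are likewise taken from \cite{LiSun2026}.

Differentiating $e^f$ and applying Cauchy--Schwarz is the classical route to the Lebedev--Milin inequality \cite[Chapter~5]{Duren1983}. Monotonicity along a flow is a familiar way to prove sharp inequalities; see \cite{CCL2010} for a diffusion and \cite{Llinares2024} for dilations in Hardy spaces. The duality between entropy and exponential inequalities is standard \cite{Beckner1993,CarlenLoss1992}.

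Section~\ref{sec:proof} contains the whole argument. After the preliminaries we prove the radial energy estimate, then Theorem~\ref{thm:monotone}, and finally Theorem~\ref{thm:main}.

\section{Proof of the sharp moment inequalities}\label{sec:proof}

\subsection{Preliminaries}

The monomials are orthogonal in $L^2(\sigma)$, and
\begin{equation}\label{eq:monomials}
\|z^\gamma\|_2^2=\frac{\gamma!}{k!\,D_k},\qquad |\gamma|=k;
\end{equation}
see \cite[Propositions~1.4.8 and~1.4.9]{Rudin1980}. For complex-valued $u\in L^1(\sigma)$ and $k\ge0$, define
\begin{align*}
\Pi_ku(z)&=D_k\int(z\cdot\bar w)^ku(w)\dd\sigma(w)
=\sum_{|\gamma|=k}\frac{\langle u,z^\gamma\rangle}{\|z^\gamma\|_2^2}\,z^\gamma,\\
b_k(u)&=\iint(z\cdot\bar w)^k\,\overline{u(z)}u(w)\dd\sigma(z)\dd\sigma(w)
=\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,|\langle u,z^\gamma\rangle|^2 .
\end{align*}
In each line the two expressions agree by the multinomial theorem. On $L^2(\sigma)$, the operator $\Pi_k$ is the orthogonal projection onto the homogeneous holomorphic polynomials of degree $k$. By \eqref{eq:monomials},
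\begin{equation}\label{eq:projection}
\|\Pi_ku\|_2^2=D_kb_k(u).
\end{equation}
Expanding the second factor in $(z\cdot\bar w)^j(z\cdot\bar w)^k$ gives the recursion
\begin{equation}\label{eq:recursion}
b_{j+k}(u)=\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,b_j(\bar z^\gamma u).
\end{equation}

Let $\rho$ be a probability density and $p$ a homogeneous holomorphic polynomial of degree $k\ge1$. Then $\int p\rho\dd\sigma=\langle p,\Pi_k\rho\rangle$. Since $D_k/\lambda_k=N/k$, Cauchy--Schwarz and \eqref{eq:projection} give
\begin{equation}\label{eq:young}
2\Rea\int p\rho\dd\sigma\le\frac{\lambda_k}{\beta}\|p\|_2^2+\frac{\beta N}{k}\,b_k(\rho),\qquad\beta>0.
\end{equation}

\begin{lemma}\label{lem:interaction}
Every probability density $\rho$ satisfies $S[\rho]=\sum_{k\ge1}b_k(\rho)/k\in[0,\infty]$.
\end{lemma}

\begin{proof}
For $|t|\le1$, the quantity $r^{-1}|1-rt|^2=r^{-1}+r|t|^2-2\Rea t$ decreases to $|1-t|^2$ as $r\uparrow1$. Hence the bounded kernels $\frac12\log r-\log|1-rz\cdot\bar w|$ increase to the kernel of $S$. Their integrals against $\rho(z)\rho(w)$ equal $\frac12\log r+\sum_{k\ge1}r^kb_k(\rho)/k$. The claim follows by monotone convergence.
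\end{proof}

\subsection{The radial energy estimate}

The moment conditions produce the factor $q$ through the following lemma. We write $\NN(g)=\sum_{n\ge1}n\|g_n\|_2^2$.

\begin{lemma}\label{lem:radial}
Let $m\ge0$, and let $g$ be holomorphic near $\overline{\mathbb B^N}$ with $\rho=|g|^2\in\Acal_m$. Then
\begin{equation}\label{eq:radial}
qN\sum_{k\ge1}b_k(\rho)\le\NN(g).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A Bessel inequality.}
We show by induction on $n=0,\dots,m$ that
\begin{equation}\label{eq:bessel}
\sum_{j=0}^nb_j(u\bar g)\le\|u\|_2^2\qquad\text{for all }u\in L^2(\sigma).
\end{equation}
Since $\|g\|_2=1$, we may write $u=cg+v$ with $c=\langle u,g\rangle$ and $\|u\|_2^2=|c|^2+\|v\|_2^2$. Then $b_0(u\bar g)=|c|^2$, which settles the case $n=0$. Now let $1\le j\le n$. We have $u\bar g=c\rho+v\bar g$, and the moments of $\rho$ of degree $j$ vanish. By \eqref{eq:recursion},
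\[
b_j(u\bar g)=b_j(v\bar g)=\sum_{i=1}^Nb_{j-1}(\bar z_iv\,\bar g).
\]
The induction hypothesis for the functions $\bar z_iv$, together with $|z|=1$, gives
\[
\sum_{j=0}^nb_j(u\bar g)\le|c|^2+\sum_{i=1}^N\|\bar z_iv\|_2^2=|c|^2+\|v\|_2^2=\|u\|_2^2 .
\]

\emph{Step 2: Summation.}
The left side of \eqref{eq:bessel} depends on $u$ only through the numbers $\langle u,z^\eta g\rangle$, and $z^\eta g\in H^2$. We may therefore replace $u$ by its projection $\sum_d\Pi_du$ onto $H^2$. By \eqref{eq:projection},
\[
\sum_{j=0}^mb_j(u\bar g)\le\sum_{d\ge0}D_d\,b_d(u).
\]
Take $u=\bar z^\gamma g$, multiply by $k!/\gamma!$, and sum over $|\gamma|=k$. By \eqref{eq:recursion},
\[
\sum_{j=0}^mb_{j+k}(\rho)\le\sum_{d\ge0}D_d\,b_{d+k}(g).
\]
Now sum over $k\ge1$. Since $b_1(\rho)=\dots=b_m(\rho)=0$, each of the $q$ terms on the left contributes $\sum_{k\ge1}b_k(\rho)$. On the right, the coefficient of $b_n(g)=\|g_n\|_2^2/D_n$ is
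\[
\sum_{d=0}^{n-1}D_d=\binom{N+n-1}{N}=\frac{nD_n}{N}.
\]
The right side thus sums to $\NN(g)/N$, which proves \eqref{eq:radial}.
\end{proof}

\subsection{Monotonicity of the deficit}

We first differentiate at a function that satisfies the constraints.

\begin{lemma}\label{lem:derivative}
Let $m\ge0$, and let $F$ be holomorphic near $\overline{\mathbb B^N}$ with $\rho_F\in\Acal_m$. Then
\[
\frac{\mathrm d}{\mathrm ds}\bigg|_{s=1}P(T_sF)\le\frac1q\,\frac{\mathrm d}{\mathrm ds}\bigg|_{s=1}E_{>m}(T_sF).
\]
\end{lemma}

\begin{proof}
Put $g=Z_F^{-1/2}e^F$, so that $|g|^2=\rho_F$. For $s$ near $1$,
\[
e^{P(T_sF)-P(F)}=\sum_{n\ge0}s^{2n}\|g_n\|_2^2=\int e^{2\Rea(T_sF-F)}\rho_F\dd\sigma .
\]
Differentiating at $s=1$ and using the moment conditions, we find
\[
\frac{\mathrm d}{\mathrm ds}\bigg|_{s=1}P(T_sF)=2\NN(g)=\sum_{k>m}2k\Rea\int F_k\,\rho_F\dd\sigma .
\]
Apply \eqref{eq:young} with $\beta=q$ to each term, and then Lemma~\ref{lem:radial}:
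\[
2\NN(g)\le\frac1q\sum_{k>m}k\lambda_k\|F_k\|_2^2+qN\sum_{k>m}b_k(\rho_F)
\le\frac1q\sum_{k>m}k\lambda_k\|F_k\|_2^2+\NN(g).
\]
As $\NN(g)$ is finite, $2\NN(g)\le\frac1q\sum_{k>m}2k\lambda_k\|F_k\|_2^2$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Adding a polynomial of degree at most $m$ to $f$ does not change $\delta_f$, so we assume that $f_0=\dots=f_m=0$. Jensen's inequality gives $P\ge0$, and $P(0)=0$. Hence $\delta_f(0)=0$. For bounded holomorphic functions $F,G$ vanishing at the origin, we also have
\begin{equation}\label{eq:lipschitz}
|P(F)-P(G)|\le2\|F-G\|_\infty .
\end{equation}

\emph{Step 1: The infimum is attained.}
For $\ell\in\mathscr H_m$, the function $\Rea\ell$ has mean zero, so
\[
e^{P(\ell)}\ge\int2(\Rea\ell)_+\dd\sigma=\|\Rea\ell\|_1 .
\]
Since $2\|\Rea\ell\|_2^2=\|\ell\|_2^2$, the right side is a norm on the finite-dimensional real vector space $\mathscr H_m$. By \eqref{eq:lipschitz}, the function $\ell\mapsto P(T_rf+\ell)$ is therefore continuous and coercive. Let $\ell$ be a minimizer and put $F=T_rf+\ell$. Differentiating in the directions $p$ and $ip$, where $p\in\mathscr H_m$, gives $\int p\rho_F\dd\sigma=0$. Thus $\rho_F\in\Acal_m$.

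\emph{Step 2: Monotonicity.}
The map $r\mapsto T_rf$ is locally Lipschitz on $[0,1)$ in the supremum norm. By \eqref{eq:lipschitz}, which is uniform in $\ell$, the function $\delta_f$ is locally Lipschitz on $[0,1)$. It therefore suffices to prove $\delta_f'(r)\ge0$ at each $r\in(0,1)$ where the derivative exists. Let $F=T_rf+\ell$ be as in Step~1. Since $T_sF=T_{rs}f+T_s\ell$ and $T_s\ell\in\mathscr H_m$, we have
\[
\delta_f(rs)\ge\frac1qE_{>m}(T_sF)-P(T_sF)
\]
for all $s$ near $1$, with equality at $s=1$. The two sides thus have the same derivative at $s=1$, and it is nonnegative by Lemma~\ref{lem:derivative}.

\emph{Step 3: Strict positivity.}
Let $m\ge1$, and let $f_k$ be the first nonzero term of $f$, so that $k\ge q\ge2$. The expansion of $e^f$ is $1+f_k$ plus terms of higher degree. Hence
\[
P(T_rf)=\log\|T_re^f\|_2^2=r^{2k}\|f_k\|_2^2+o(r^{2k})\qquad(r\to0).
\]
Choosing $\ell=0$ in the definition of $\delta_f$, we obtain
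\[
\delta_f(r)\ge\Big(\frac{\lambda_k}{q}-1\Big)r^{2k}\|f_k\|_2^2+o(r^{2k}).
\]
Because $N,k\ge2$, we have $D_k>N$ and so $\lambda_k>k\ge q$. Thus $\delta_f(r)>0$ for small $r>0$, and by monotonicity for all $0<r<1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho\in\Acal_m$, and let $f$ be holomorphic on $\mathbb B^N$ with $f(0)=0$. For $\ell\in\mathscr H_m$ and $r<1$, Jensen's inequality and $\int\ell\rho\dd\sigma=0$ give
\[
P(T_rf+\ell)\ge\log\int_{\{\rho>0\}}e^{2\Rea(T_rf+\ell)-\log\rho}\rho\dd\sigma
\ge2\Rea\int(T_rf)\rho\dd\sigma-\Ent(\rho).
\]
Taking the infimum over $\ell$ and using Theorem~\ref{thm:monotone}, we get
\begin{equation}\label{eq:master}
2\Rea\int(T_rf)\rho\dd\sigma-\Ent(\rho)\le\frac1qE_{>m}(T_rf)-\delta_f(\tfrac12),\qquad\tfrac12\le r<1 .
\end{equation}
Here $\delta_f(\frac12)\ge0$, with equality only if $f_k=0$ for all $k>m$. We prove (i) by choosing $f$ in \eqref{eq:master}, and (ii) by choosing $\rho$.

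\medskip
\emph{(i).} Given $\rho\in\Acal_m$, take
\[
f(z)=-qN\int\Log(1-z\cdot\bar w)\rho(w)\dd\sigma(w)=\sum_{k>m}\frac{q}{\lambda_k}\Pi_k\rho(z).
\]
By \eqref{eq:projection}, both $\int f_k\rho\dd\sigma$ and $\frac1q\lambda_k\|f_k\|_2^2$ equal $qNb_k(\rho)/k$. So \eqref{eq:master} becomes
\[
qN\sum_{k\ge1}(2r^k-r^{2k})\frac{b_k(\rho)}{k}+\delta_f(\tfrac12)\le\Ent(\rho).
\]
The factors $2r^k-r^{2k}$ increase to $1$ as $r\uparrow1$. By Lemma~\ref{lem:interaction},
\[
qNS[\rho]+\delta_f(\tfrac12)\le\Ent(\rho),
\]
which proves \eqref{eq:entropy}. If equality holds in \eqref{eq:entropy}, then $f=0$, so $b_k(\rho)=0$ for all $k\ge1$. Then $\Ent(\rho)=qNS[\rho]=0$, and hence $\rho=1$. Conversely, $\Ent(1)=S[1]=0$.

\medskip
\emph{(ii).} We may assume that $f(0)=0$. As $r\uparrow1$, we have $T_rf\to f$ in $L^2(\sigma)$, and almost everywhere along a sequence. Theorem~\ref{thm:monotone} with $m=0$, applied to $2f$, gives $\int e^{4\Rea T_rf}\dd\sigma\le e^{4E_N(f)}$. Hence $\rho_f\in L^2(\sigma)$ by Fatou's lemma. We may therefore take $\rho=\rho_f$ in \eqref{eq:master} and let $r\uparrow1$. Since $\log\rho_f=2\Rea f-P(f)$, the result is
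\begin{equation}\label{eq:final}
P(f)=2\Rea\int f\rho_f\dd\sigma-\Ent(\rho_f)\le\frac1qE_{>m}(f)-\delta_f(\tfrac12).
\end{equation}
This proves \eqref{eq:function}. If $P(f)$ equals either upper bound, then $\delta_f(\frac12)=0$, so $E_{>m}(f)=0$ and $P(f)=0$. Equality in Jensen's inequality $P(f)\ge0$ forces $\Rea f=0$ on the sphere, and hence $f=0$. Conversely, all three terms of \eqref{eq:function} vanish for constant $f$.

\medskip
\emph{(iii).} For $0<a<1$, let $h=-N\Log(1-az_1^q)$. The density $\rho_h$ is invariant under $z\mapsto e^{2\pi i/q}z$, so $\rho_h\in\Acal_m$. We have $h=N\sum_{j\ge1}a^jz_1^{qj}/j$ and $e^h=\sum_{j\ge0}D_ja^jz_1^{qj}$. Moreover, $\|z_1^k\|_2^2=1/D_k$, and the formula $D_k=\prod_{i=1}^{N-1}(1+k/i)$ shows that $D_{qj}\le q^{N-1}D_j$. Therefore
\[
E_{>m}(h)=E_N(h)=qN\log\frac1{1-a^2},\qquad
Z_h=\sum_{j\ge0}\frac{D_j^2}{D_{qj}}a^{2j}\ge\frac{q^{1-N}}{(1-a^2)^N}.
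\]
It follows that
\begin{equation}\label{eq:sharp}
P(h)\ge\frac1qE_N(h)-(N-1)\log q .
\end{equation}
Since $E_N(h)\to\infty$ as $a\uparrow1$, the coefficient $\frac1q$ is optimal in both bounds of \eqref{eq:function}.

Finally, suppose that $\Ent(\rho)\ge\beta NS[\rho]$ on $\Acal_m$ for some $\beta>0$. The identity in \eqref{eq:final}, together with \eqref{eq:young} and Lemma~\ref{lem:interaction}, yields
\[
P(h)\le\frac1\beta E_N(h)+\beta NS[\rho_h]-\Ent(\rho_h)\le\frac1\beta E_N(h).
\]
Comparing with \eqref{eq:sharp} as $a\uparrow1$, we conclude that $\beta\le q$.
\end{proof}

\end{document}
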